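\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\G{{\mathcal G}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stable phaseless reconstruction]
{A Short Proof of Stable Phaseless Reconstruction for Real-Valued Signals
with Finite Rate of Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signal with finite rate of innovation is a linear combination of localized
basis signals. In the real-valued case, phaseless samples determine it at best
up to one sign on each of its islands. Cheng and Sun proved that its magnitude
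is nevertheless recovered stably by local minimization, phase adjustment and
sewing. In this paper, we give a short proof of their theorem. We divide the
local patches into two classes according to a sign, and we delete the
coefficients that the two classes share. A polarization identity shows that the
deleted coefficients are small, and the remaining ones form two signals whose
product is zero. The proof needs no amplitude thresholding, no graph and no
propagation of signs, and it gives smaller constants. We also include a brief
derivation of the noiseless results on graph connectivity and landscape
decomposition.
\end{abstract}

\maketitle

\section{Introduction}

A phaseless sample of a real-valued signal $f$ on a domain $D$ records $|f(x)|$
and discards the sign of $f(x)$. In this paper, we study what such samples
reveal about a signal
\begin{equation}\label{representation}
f(x)=\sum_{\lambda\in\Lambda}c_\lambda\phi_\lambda(x),\quad x\in D,
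\end{equation}
with unknown amplitudes $c_\lambda\in\R$ and known basis signals $\phi_\lambda$
localized near $\lambda$. Examples are nonuniform splines and piecewise affine
functions on a triangulation. When $\Lambda$ has finite density, $f$ is said to
have finite rate of innovation \cite{VMB}. The problem was studied in
\cite{Thakur} for bandlimited signals, in \cite{CCSW,CJS} for shift-invariant
spaces, and by Cheng and Sun \cite{CS} for the model \eqref{representation}.
Our statement numbers for \cite{CS}, and our comparisons with its proofs, refer
to the arXiv version of January 2018.

\smallskip
For $X\subset D$, write $\M_{f,X}$ for the set of signals $g$ of the form
\eqref{representation} with $|g|=|f|$ on $X$, and put $\M_f=\M_{f,D}$.

\begin{question}\label{question1}
Which signals belong to $\M_f$, and can they be recognized from phaseless
samples on a discrete set?
\end{question}

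The answer in \cite{CS}, which extends \cite{CJS}, is that $f$ splits into
islands indexed by the connected components of a graph $\G_f$. The set $\M_f$
is obtained by changing the signs of some islands, and suitable local samples
determine it. In Section \ref{landscape.section}, we derive these facts together
from one observation on pairs of signals with zero product.

\smallskip
Suppose next that the samples on a discrete set $\Gamma$ are corrupted by a
bounded noise $\eta$,
\begin{equation}\label{data}
z_\eta(\gamma)=|f(\gamma)|+\eta(\gamma),\quad \gamma\in\Gamma.
\end{equation}
Recovery up to a global sign cannot be uniformly stable, see \cite{CCD} and
Appendix \ref{example.appendix}. The estimates for such recovery in
\cite{CJS,CDDL,GR,FG} depend on how well the signal is connected. The reader may
consult \cite{ADGY} for recovery up to one phase on each component.

\begin{question}\label{question2}
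Can one compute from \eqref{data} a signal $g_\eta$ with
$\||g_\eta|-|f|\|_\infty\le C\|\eta\|_\infty$, where $C$ is the same for all $f$
and $\eta$?
\end{question}

The main theorem of Cheng and Sun \cite[Theorem 6.2]{CS} gives an affirmative
answer in a stronger form. Their MAPS algorithm estimates the amplitudes on
small patches, adjusts the signs of these estimates, and averages them. The
theorem provides signals $f_\eta$ and $h_\eta$ of the form
\eqref{representation} with
\begin{equation}\label{goal}
|f_\eta|=|h_\eta|\ \text{on}\ D,\qquad
\|f-f_\eta\|_\infty+\|g_\eta-h_\eta\|_\infty\le C\|\eta\|_\infty .
\end{equation}
We know of no proof other than theirs. It defines $f_\eta$ by thresholding the
amplitudes of $f$, and shows that patches sharing a surviving amplitude have
consistent signs. It then decomposes the graph of $f_\eta$, passes the signs
from patches to vertices, edges and connected components, and assembles
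$h_\eta$ from the islands of $f_\eta$.

\begin{question}\label{question3}
Can $f_\eta$ and $h_\eta$ be found without examining the islands of any signal?
\end{question}

In Section \ref{stable.section}, we write them down directly. After the sign
adjustment, each local estimate is close to the amplitudes of $f$ or to those of
$-f$. Let $\Lambda_+$ be the union of the patches of the first kind and
$\Lambda_-$ the union of the others. We take
\begin{equation}\label{pq}
p=\sum_{\lambda\in\Lambda_+\setminus\Lambda_-}c_\lambda\phi_\lambda,\qquad
q=\sum_{\lambda\in\Lambda_-\setminus\Lambda_+}c_\lambda\phi_\lambda,\qquad
f_\eta=p+q,\qquad h_\eta=p-q.
\end{equation}
No patch meets both index sets, and this gives $pq=0$. The amplitudes on
$\Lambda_+\cap\Lambda_-$ are small by a polarization identity, which also shows
that the sign adjustment is possible. We obtain the full theorem of \cite{CS},
for the same algorithm, with its constants $4\sqrt6$ and $6\sqrt6$ both lowered
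to $2+2\sqrt7$. See Theorem \ref{stability.thm} and Corollary \ref{cs.cor}.

Three ingredients come from earlier work. The estimate on a single patch is the
stability argument for real frames in \cite{BCMN,BW}. It is also the first step
in \cite{CS}, and we reprove it. The passage between pairs with zero product and
pairs with equal magnitude underlies \cite{BCE,CCSW,FOPT}. A partition of
patches by their local signs is used by Cheng, Daubechies, Dym and Lu
\cite{CDDL} to bound the distance to $\pm f$ through a Cheeger constant. Our
contribution is the construction \eqref{pq} and its analysis, which replace the
whole global part of the proof in \cite{CS}.

\smallskip
Section \ref{preliminaries.section} lists our assumptions. Section
\ref{landscape.section} treats Question \ref{question1}. Section
\ref{stable.section}, which is independent of Section \ref{landscape.section},
answers Questions \ref{question2} and \ref{question3}. Appendix
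\ref{example.appendix} shows that $f_\eta$ cannot be replaced by $f$ in
\eqref{goal}. The density bounds and the operation count in \cite{CS} are
separate results, and we do not revisit them.

\section{Preliminaries}\label{preliminaries.section}

In this section, we isolate the two properties of the signal model on which our
arguments rest.

\begin{assumption}\label{generator.assumption}
The generator $\Phi=(\phi_\lambda)_{\lambda\in\Lambda}$ consists of nonzero
real-valued functions on a set $D$, and only finitely many of them are nonzero
at any given point.
\end{assumption}

Let $V(\Phi)$ be the space of all signals \eqref{representation}, with no
restriction on the real amplitudes. Given subsets $T_\theta\subset D$,
$\theta\in\Theta$, we call
\[
K_\theta=\{\lambda\in\Lambda:\ \phi_\lambda\not\equiv0\ \text{on}\ T_\theta\},
\quad\theta\in\Theta,
\]
the \emph{patches}. Empty patches are discarded.

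\begin{assumption}\label{patch.assumption}
If $\phi_\lambda\phi_{\lambda'}\not\equiv0$, then some patch contains both
$\lambda$ and $\lambda'$.
\end{assumption}

Taking $\lambda=\lambda'$, we see that the patches cover $\Lambda$. We measure
the size of the generator by
\[
L_\Phi=\sup_{x\in D}\sum_{\lambda\in\Lambda}|\phi_\lambda(x)|.
\]
When $L_\Phi$ is finite, every bounded sequence $(a_\lambda)$ satisfies
\begin{equation}\label{synthesis}
\Big\|\sum_{\lambda\in\Lambda}a_\lambda\phi_\lambda\Big\|_\infty
\le L_\Phi\sup_{\lambda\in\Lambda}|a_\lambda|.
\end{equation}

Both assumptions hold in \cite{CS}. There $D$ is a metric measure space,
$\phi_\lambda$ vanishes outside the ball $B(\lambda,r_0)$, and the hypotheses on
the measure and on the density of $\Lambda$ give
$R_\Lambda(r_0):=\sup_{x\in D}\#(\Lambda\cap B(x,r_0))<\infty$. This implies
Assumption \ref{generator.assumption} and
\begin{equation}\label{Lbound}
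L_\Phi\le R_\Lambda(r_0)\|\Phi\|_\infty,\quad\text{where}\quad
\|\Phi\|_\infty=\sup_{\lambda\in\Lambda}\|\phi_\lambda\|_\infty .
\end{equation}
The union of the sets $T_\theta$ is required there to meet every nonempty set
$\{x:\phi_\lambda(x)\phi_{\lambda'}(x)\ne0\}$, which implies Assumption
\ref{patch.assumption}.

\section{Zero products and landscape decomposition}\label{landscape.section}

In this section, we answer Question \ref{question1} by a condensed form of the
noiseless arguments in \cite{CS}. We consider sets $X_\theta\subset T_\theta$
such that, for all $p=\sum a_\lambda\phi_\lambda$ and
$q=\sum b_\lambda\phi_\lambda$ in $V(\Phi)$,
\begin{equation}\label{local}
pq=0\ \text{on}\ X_\theta\quad\Longrightarrow\quad
a|_{K_\theta}=0\ \ \text{or}\ \ b|_{K_\theta}=0 .
\end{equation}
This covers the two situations in \cite{CS}.

First, let $X_\theta=T_\theta$, and assume the \emph{local complement property}
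and \emph{local linear independence}. The former says that if two signals vanish
on complementary subsets of $T_\theta$, then one of them vanishes on $T_\theta$.
The latter says that a signal vanishing on $T_\theta$ has zero amplitudes on
$K_\theta$. Splitting $T_\theta$ into the zero set of $p$ and the rest gives
\eqref{local}.

Second, let $X_\theta$ be a finite set such that the vectors
$(\phi_\lambda(\gamma))_{\lambda\in K_\theta}$, $\gamma\in X_\theta$, form a
\emph{phase retrievable frame}. This means that the absolute values of the inner
products with them determine each vector of $\R^{K_\theta}$ up to a sign. If
$pq=0$ on $X_\theta$, then $|p+q|=|p-q|$ there. Hence $a+b=\pm(a-b)$ on
$K_\theta$, which is \eqref{local}.

Applied with $p=q=0$ and $a=b$, condition \eqref{local} shows that amplitudes
are unique. For $f$ as in \eqref{representation}, let $\G_f$ be the graph with
vertex set $V_f=\{\lambda:c_\lambda\ne0\}$ in which distinct $\lambda,\lambda'$
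are joined when $\phi_\lambda\phi_{\lambda'}\not\equiv0$. Its connected
components $V_i$, $i\in I$, define the \emph{islands}
$f_i=\sum_{\lambda\in V_i}c_\lambda\phi_\lambda$.

\begin{theorem}\label{landscape.thm}
Suppose that Assumptions \ref{generator.assumption} and \ref{patch.assumption}
hold and that \eqref{local} holds for every $\theta\in\Theta$. Put
$X=\cup_{\theta\in\Theta}X_\theta$, and let $f\in V(\Phi)$.
\begin{itemize}
\item[(i)] $\M_{f,X}=\M_f=\{\sum_{i\in I}\delta_if_i:\ \delta_i\in\{-1,1\}\}$.
\item[(ii)] If $f\ne0$, then $\M_f=\{\pm f\}$ exactly when $\G_f$ is connected.
\item[(iii)] Up to order, $f=\sum_{i\in I}f_i$ is the only decomposition of $f$
into nonzero signals $g_j\in V(\Phi)$ with $\M_{g_j}=\{\pm g_j\}$ and
$g_jg_{j'}=0$ for $j\ne j'$.
\end{itemize}
\end{theorem}

These statements contain Theorems 3.2, 4.1 and 4.3 of \cite{CS} and the sampling
assertion in its Theorem 5.2.

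\begin{proof}
Let $pq=0$ on $X$. By \eqref{local}, no patch meets both $V_p$ and $V_q$.
Assumption \ref{patch.assumption} therefore gives
\begin{equation}\label{separated}
\phi_\lambda\phi_{\lambda'}\equiv0\quad\text{for all}\ \lambda\in V_p,\
\lambda'\in V_q .
\end{equation}
In particular, $V_p$ and $V_q$ are disjoint.

For $g\in\M_{f,X}$, apply this to $p=(f+g)/2$ and $q=(f-g)/2$. Since $f=p+q$,
the set $V_f$ is the disjoint union of $V_p$ and $V_q$, with no edge between
them. Each $V_i$ thus lies in one of the two, and $g=p-q$ has the form
$\sum\delta_if_i$. Conversely, at most one island is nonzero at any point, so
every such sum belongs to $\M_f\subset\M_{f,X}$. This proves (i). Different
signs give different sums, and (ii) follows.

The islands have the properties in (iii), by (ii). For any decomposition with
those properties, \eqref{separated} and the uniqueness of amplitudes show that
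the sets $V_{g_j}$ partition $V_f$, with no edges between them, and that $g_j$
has the amplitudes of $f$ on $V_{g_j}$. Each $V_{g_j}$ is connected by (ii), so
the $g_j$ are the islands.
\end{proof}

\section{Stable reconstruction and sign partition}\label{stable.section}

In this section, we prove the stability of the MAPS algorithm. Let the patches
be finite, let $\Gamma_\theta\subset T_\theta$ be finite sets, and put
$\Gamma=\cup_{\theta\in\Theta}\Gamma_\theta$. We write $\|v\|_J$ for the
Euclidean norm of the restriction of a vector $v$ to a finite index set $J$. For
a sequence $v$ on $\Lambda$, define
\[
(A_\theta v)(\gamma)=\sum_{\lambda\in K_\theta}v_\lambda\phi_\lambda(\gamma),
\quad\gamma\in\Gamma_\theta .
\]
The local stability constant is
\begin{equation}\label{sigma}
\sigma_\theta=\min_{E\subset\Gamma_\theta}\max\Big(
\inf_{\|v\|_{K_\theta}=1}\|A_\theta v\|_E,\
\inf_{\|v\|_{K_\theta}=1}\|A_\theta v\|_{\Gamma_\theta\setminus E}\Big).
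\end{equation}
It is denoted by $\|\Phi_{\theta,\Gamma_\theta}\|_{\rm P}$ in \cite{CS}. As in
that paper, we require that every $\sigma_\theta$ be positive and that
\begin{equation}\label{kappa}
\kappa:=\sup_{\theta\in\Theta}\frac{\sqrt{\#\Gamma_\theta}}{\sigma_\theta}<\infty.
\end{equation}
Given the data \eqref{data} and a number $M_0\ge0$, the MAPS algorithm of Cheng
and Sun runs as follows.

\begin{itemize}
\item[1.] \emph{Minimization.} For each $\theta$, choose a sequence
$c_\theta=(c_{\theta,\lambda})_{\lambda\in\Lambda}$ that minimizes
$\||A_\theta v|-z_\eta\|_{\Gamma_\theta}$ among all $v$ supported in $K_\theta$.
\item[2.] \emph{Adjustment of phases.} Choose signs $\delta_\theta\in\{-1,1\}$
that are \emph{admissible}, that is,
\begin{equation}\label{admissible}
\langle\delta_\theta c_\theta,\delta_{\theta'}c_{\theta'}\rangle\ge-M_0
\quad\text{for all}\ \theta,\theta'\in\Theta .
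\end{equation}
\item[3.] \emph{Sewing.} Let $d_\lambda$ be the mean of the numbers
$\delta_\theta c_{\theta,\lambda}$ over all $\theta$ with $\lambda\in K_\theta$,
and output $g_\eta=\sum_{\lambda\in\Lambda}d_\lambda\phi_\lambda$.
\end{itemize}

The minimizers exist because $\sigma_\theta>0$ makes $A_\theta$ injective on
$\R^{K_\theta}$. In the last step, we allow the mean to be replaced by any real
value between the infimum and the supremum of the same numbers. Thus $\lambda$
may lie in infinitely many patches.

\begin{theorem}\label{stability.thm}
Suppose that Assumptions \ref{generator.assumption} and \ref{patch.assumption}
hold and that $L_\Phi$ and $\kappa$ are finite. Let $f\in V(\Phi)$, let $\eta$
be a bounded noise, let $M_0\ge0$, and set
\[
\epsilon=2\kappa\|\eta\|_\infty,\qquad\tau=\epsilon+\sqrt{\epsilon^2+M_0}.
\]
Then the following hold for every choice of the minimizers $c_\theta$.
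\begin{itemize}
\item[(i)] Admissible signs exist whenever $M_0\ge\epsilon^2$.
\item[(ii)] For any admissible signs, there are $f_\eta,h_\eta\in V(\Phi)$ such
that $|f_\eta|=|h_\eta|$ on $D$ and
\[
\|f-f_\eta\|_\infty\le\tau L_\Phi,\qquad
\|g_\eta-h_\eta\|_\infty\le\tau L_\Phi .
\]
In particular, $\||g_\eta|-|f|\|_\infty\le2\tau L_\Phi$.
\end{itemize}
\end{theorem}

The value of $M_0$ in \cite{CS} is $24\kappa^2\|\eta\|_\infty^2=6\epsilon^2$,
for which $\tau=(1+\sqrt7)\epsilon$. Together with \eqref{Lbound}, this gives
the following result.

\begin{corollary}\label{cs.cor}
In the setting of \cite{CS} recalled in Section \ref{preliminaries.section},
let $\|\Phi\|_\infty$ and $\kappa$ be finite, and take
$M_0=24\kappa^2\|\eta\|_\infty^2$. Then the MAPS algorithm can be carried out.
For each of its outputs $g_\eta$, there are $f_\eta,h_\eta\in V(\Phi)$ with
$\M_{f_\eta}=\M_{h_\eta}$ and
\[
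\max\big(\|f-f_\eta\|_\infty,\ \|g_\eta-h_\eta\|_\infty\big)
\le(2+2\sqrt7)\,\kappa\,R_\Lambda(r_0)\,\|\Phi\|_\infty\,\|\eta\|_\infty .
\]
\end{corollary}

Theorem 6.2 of \cite{CS} asserts this with the factor $4\sqrt6$ for
$f-f_\eta$ and the factor $6\sqrt6$ for $g_\eta-h_\eta$. Since
$2+2\sqrt7<7.3<4\sqrt6$, Corollary \ref{cs.cor} contains that theorem.

\begin{remark}
The minimization step is also written in \cite{CS} as a least squares problem
with one free sign for each sample. That form is Step 1 with $|z_\eta|$ in place
of $z_\eta$. As $||z_\eta(\gamma)|-|f(\gamma)||\le|\eta(\gamma)|$, the
replacement does not increase the noise level. The results above therefore hold
for both forms.
\end{remark}

Now take any $g\in V(\Phi)$ such that $\eta=(|g|-|f|)|_\Gamma$ is bounded. The
restrictions of the amplitudes of $g$ to the patches are minimizers, the signs
$\delta_\theta=1$ are admissible with $M_0=0$, and the output is $g$. Theorem
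\ref{stability.thm} then yields the bi-Lipschitz property
\cite[Corollary 6.3]{CS} with explicit constants.

\begin{corollary}\label{lipschitz.cor}
Under the assumptions of Theorem \ref{stability.thm}, all $f,g\in V(\Phi)$
satisfy
\[
\sup_{\gamma\in\Gamma}\big||g(\gamma)|-|f(\gamma)|\big|
\le\big\||g|-|f|\big\|_\infty
\le8\kappa L_\Phi\sup_{\gamma\in\Gamma}\big||g(\gamma)|-|f(\gamma)|\big| .
\]
\end{corollary}

It remains to prove the theorem.

\begin{proof}[Proof of Theorem \ref{stability.thm}]
Write $f=\sum c_\lambda\phi_\lambda$ and $c=(c_\lambda)_{\lambda\in\Lambda}$.

\smallskip
\emph{One patch.} Since $\Gamma_\theta\subset T_\theta$, we have $A_\theta c=f$
on $\Gamma_\theta$. Let $E\subset\Gamma_\theta$ be the set on which
$(A_\theta c_\theta)(A_\theta c)\ge0$. In absolute value,
$|A_\theta c_\theta|-|A_\theta c|$ equals $A_\theta(c_\theta-c)$ on $E$ and
$A_\theta(c_\theta+c)$ on $\Gamma_\theta\setminus E$. By \eqref{sigma}, there is
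thus a sign $s_\theta\in\{-1,1\}$ with
\[
\sigma_\theta\|c_\theta-s_\theta c\|_{K_\theta}
\le\big\||A_\theta c_\theta|-|A_\theta c|\big\|_{\Gamma_\theta}
\le2\big\||A_\theta c|-z_\eta\big\|_{\Gamma_\theta}
\le2\sqrt{\#\Gamma_\theta}\,\|\eta\|_\infty .
\]
The middle step uses the triangle inequality through $z_\eta$ and the minimality
of $c_\theta$. Hence $u_\theta:=s_\theta c_\theta$ satisfies
\begin{equation}\label{onepatch}
\|u_\theta-c\|_{K_\theta}\le\epsilon .
\end{equation}

\emph{Two patches.} For $\theta,\theta'\in\Theta$, put
$J=K_\theta\cap K_{\theta'}$ and $m=(u_\theta+u_{\theta'})/2$. By
\eqref{onepatch},
\begin{equation}\label{midpoint}
\|m-c\|_J\le\epsilon,\qquad
\|m-u_\theta\|_J=\tfrac12\|u_\theta-u_{\theta'}\|_J\le\epsilon .
\end{equation}
Only indices in $J$ contribute to $\langle u_\theta,u_{\theta'}\rangle$, so
polarization gives
\begin{equation}\label{polarization}
\langle u_\theta,u_{\theta'}\rangle=\|m\|_J^2-\|m-u_\theta\|_J^2
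\ge\|m\|_J^2-\epsilon^2 .
\end{equation}
Thus the signs $s_\theta$ are admissible when $M_0\ge\epsilon^2$, which proves
(i).

\smallskip
\emph{Two classes of patches.} Let $\delta_\theta$ be any admissible signs. Put
$t_\theta=\delta_\theta s_\theta$, so that
$\delta_\theta c_\theta=t_\theta u_\theta$, and set
\[
\Lambda_+=\bigcup_{t_\theta=1}K_\theta,\qquad
\Lambda_-=\bigcup_{t_\theta=-1}K_\theta .
\]
These two sets cover $\Lambda$. Define $p$, $q$, $f_\eta=p+q$ and $h_\eta=p-q$
by \eqref{pq}. Every patch is contained in $\Lambda_+$ or in $\Lambda_-$, so
none meets both $\Lambda_+\setminus\Lambda_-$ and
$\Lambda_-\setminus\Lambda_+$. Assumption \ref{patch.assumption} gives $pq=0$,
and hence $|f_\eta|=|h_\eta|$ on $D$. By \eqref{synthesis}, it now suffices to
bound the amplitudes of $f-f_\eta$ and $g_\eta-h_\eta$ at each $\lambda$ by
$\tau$.

If $\lambda\notin\Lambda_+\cap\Lambda_-$, then $t_\theta$ has the same value $t$
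for all patches containing $\lambda$. The two amplitudes are $0$ and
$d_\lambda-tc_\lambda$. By \eqref{onepatch}, all the numbers
$tu_{\theta,\lambda}$ used in sewing lie within $\epsilon\le\tau$ of
$tc_\lambda$, and so does $d_\lambda$.

If $\lambda\in\Lambda_+\cap\Lambda_-$, the two amplitudes are $c_\lambda$ and
$d_\lambda$. For any patch $K_\theta$ containing $\lambda$, choose a patch
$K_{\theta'}$ containing $\lambda$ with $t_{\theta'}=-t_\theta$. For this pair,
\eqref{admissible} reads $\langle u_\theta,u_{\theta'}\rangle\le M_0$. Then
$|m_\lambda|\le\sqrt{\epsilon^2+M_0}$ by \eqref{polarization}, and
\eqref{midpoint} gives $|c_\lambda|\le\tau$ and $|u_{\theta,\lambda}|\le\tau$.
The last bound holds for every patch containing $\lambda$, so
$|d_\lambda|\le\tau$. This proves (ii).
\end{proof}

\appendix
\section{Necessity of perturbing the original signal}\label{example.appendix}

In this appendix, we show that the distance from $g_\eta$ to $\M_f$ itself is
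not bounded by a constant multiple of the noise level. For $k\in\Z$, let
\[
\phi_k(x)=\max(1-|x-k|,0),\qquad T_k=(k,k+1),\qquad
\Gamma_k=k+\{\tfrac14,\tfrac12,\tfrac34\}.
\]
Then $K_k=\{k,k+1\}$ and $L_\Phi=1$. The matrix of $A_k$ does not depend on $k$,
and any two of its three rows are linearly independent. Hence $\kappa<\infty$
and \eqref{local} holds with $X_k=\Gamma_k$.

For $\beta>0$, consider
\[
f=\phi_{-1}+\beta\phi_0+\phi_1,\qquad g=\phi_{-1}+\beta\phi_0-\phi_1 .
\]
Since $\phi_{-1}\phi_1=0$, the noise $\eta=(|g|-|f|)|_\Gamma$ satisfies
$\|\eta\|_\infty\le2\beta$. As observed before Corollary \ref{lipschitz.cor},
$g$ is a possible output of the algorithm. The graph $\G_f$ is connected, so
$\M_f=\{\pm f\}$, whereas $\|g\pm f\|_\infty\ge2$ for every $\beta$. For small
$\beta$, the patches $K_{-1}$ and $K_0$ fall into opposite classes. The
construction \eqref{pq} then deletes their common amplitude $\beta$ and returns
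$f_\eta=\phi_{-1}+\phi_1$ and $h_\eta=\phi_{-1}-\phi_1$.

\end{document}
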